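\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Stab}{\operatorname{Stab}}

\title{Deterministic Near-Linear Subset Sum in Every Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve subset sum in an arbitrary group deterministically in
$\Oh(n+N\log N)$ time, where $n$ is the number of input records and $N$ is
the number of reachable elements. The group may be nonabelian or infinite.
It is accessed only through multiplication and a dictionary of reached
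elements, both counted at unit cost. The algorithm is online, uses
$\Oh(N)$ words, and provides witnesses. To our knowledge, the best previous
bound for general groups was Bellman's $\Oh(nN)$. That bound cannot be
improved for black-box monoids, even commutative ones.

Each update is read off from one relation between the new element and
recent elements. Its cost is the growth of the reachable set since the
start of that relation. Whenever the search for a relation has to go
further back, a table of recent products doubles. An inequality of Olson
keeps these tables small enough to scan.
\end{abstract}

\section{Introduction and main result}\label{sec:introduction}

Let $G$ be a group with identity $1$. An instance of subset sum in $G$ is a
sequence of $n\ge1$ records $(x_r,c_r)$, with $x_r\in G$ and an integer
$c_r\ge0$. An element is \emph{reachable} if it equals
\begin{equation}\label{eq:reachable}
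 x_1^{b_1}x_2^{b_2}\cdots x_n^{b_n}
 \qquad\text{for some integers }0\le b_r\le c_r.
\end{equation}
The factors keep their input order, and different records may hold the same
element. We write $N$ for the number of reachable elements.

The case $G=\mathbb Z_m$ is modular subset sum, which Le and
Le~\cite{LeLe2026} solve deterministically in $\Oh(m)$ time. Their algorithm
and its near-linear predecessors depend on the arithmetic of
$\mathbb Z_m$. They use runs along addition cycles, linear sketches, shifted
strings, or convolution. We show that the group axioms alone suffice for
near-linear time, measured against the output size.

\begin{theorem}\label{thm:main}
In every group, all reachable elements can be listed deterministically in
$\Oh(n+N\log N)$ time and $\Oh(N)$ auxiliary words, in the model described
below. The records are processed online. Afterwards, one lookup decides
whether a target is reachable. For a reachable target, the nonzero exponents
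of a representation \eqref{eq:reachable} with $\sum_r b_r\le N-1$ can be
returned in $\Oh(N)$ time.
\end{theorem}

\begin{corollary}\label{cor:concrete}
The following deterministic bounds include the cost of the dictionary.
\begin{enumerate}
\item If the elements of $G$ are numbered $0,\ldots,m-1$ and multiplication
takes constant time, subset sum in $G$ takes $\Oh(n+m\log m)$ time.
\item If elements have unique encodings that can be compared in some total
order, it takes $\Oh(N\log N)$ multiplications and
$\Oh(n\log(N+1)+N\log^2N)$ comparisons and word operations.
\end{enumerate}
\end{corollary}

The second part applies to permutations and to invertible matrices. It also
lists all subset sums of real numbers using only additions and comparisons.
The method extends to inputs with more than two choices per step.

\begin{theorem}\label{thm:products}
Let $A_1,\ldots,A_n$ be nonempty subsets of a group, each of size at most
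$k$, and let $N=|A_1A_2\cdots A_n|$. If inversion also has unit cost, this
product set can be listed deterministically in
$\Oh(\sum_r|A_r|+kN\log N)$ time.
\end{theorem}

\paragraph{Prior work and attribution.}
Bellman's recurrence~\cite{Bellman1957} works in every group and takes
$\Oh(nN)$ time. For $\mathbb Z_m$, Koiliaris and Xu~\cite{KoiliarisXu2019}
obtained a polynomial improvement, and Axiotis et
al.~\cite{AxiotisEtAl2019} reached randomized near-linear time. Simpler and
deterministic algorithms followed~\cite{CardinalIacono2021,AxiotisEtAl2021},
including output-sensitive ones. Pot\k{e}pa~\cite{Potepa2021} reached
deterministic $\Oh(m\log m\,\alpha(m))$ time before the linear bound
of~\cite{LeLe2026}. Bringmann and Nakos~\cite{BringmannNakos2021} compute
$A_1+\cdots+A_n\subseteq\mathbb Z_m$ in almost-linear output-sensitive time
by convolution. Their bound has no factor $k$. Fischer~\cite{Fischer2025}
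develops algebraic algorithms for sumsets and subset sums of real numbers.

Myasnikov, Nikolaev, and Ushakov~\cite{MyasnikovEtAl2015} study subset sum in
nonabelian groups. W\l{}odarczyk~\cite{Wlodarczyk2024} and
Lohrey~\cite{Lohrey2026} study its parameterized complexity in permutation
groups. We know of no earlier near-linear algorithm for all finite groups,
whether measured against $N$ or against $|G|$.

Several ingredients below come from earlier work. Paying for an update with
newly reached elements, using the equal sizes of the two differences between
a set and its translate, is the approach of~\cite{AxiotisEtAl2019}. Reusing
the boundary left by an earlier update is central to~\cite{LeLe2026}. The
alternative between finding a relation and doubling a set of products is the
cube argument of Babai and Szemer\'edi~\cite{BabaiSzemeredi1984}. Bringmann
and Nakos use Kneser's theorem to turn slow growth into periodicity.
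Olson's inequality~\cite{Olson1984} plays that role here. Our contribution
is to compute an update from a relation, and to find recent relations at a
total cost of $\Oh(N\log N)$.

\paragraph{Model and input conventions.}
We use a word-RAM with words of $\Omega(\log(n+N))$ bits. A multiplicity
fits in a word, and a group element occupies one cell. The identity is given.
Multiplying two elements takes one unit of time. So does an insertion or
lookup in a dictionary keyed by group elements. The dictionary holds exactly
the elements reached so far, each with $\Oh(1)$ words of attached data.
There are no deletions. Theorem~\ref{thm:main} needs no inverses and no
knowledge of $N$ or of the structure of $G$. Logarithms have base two.

\paragraph{Proof overview.}
Let $S$ be the current reachable set and $X$ an earlier one. Suppose that
the next element $g$ satisfies $ug=v$, where $u$ and $v$ are products of
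elements processed since $X$. Then $Xv$ lies in both $S$ and $Sg$. The rest
of each set has only $|S|-|X|$ elements, which we recover from stored lists
(Section~\ref{sec:core}).

To find such a relation, we keep a table of products for every starting
time. A table without a relation doubles, and this happens at most $\log N$
times per table (Section~\ref{sec:relations}). A table much larger than the
growth since its starting time must stabilize $S$. The next update that
changes $S$ then adds enough elements to pay for the whole stabilizer
(Section~\ref{sec:stabilizers}). Section~\ref{sec:witness} adds up the costs.
Sections~\ref{sec:products} and~\ref{sec:limits} treat product sets and
monoids.

\section{The core algorithm: one relation}\label{sec:core}

The algorithm processes one copy of a record at a time and skips some copies
that cannot change the reachable set. Call each processed copy a
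\emph{step}, and let $g_j$ be the element of step $j$. Put
\[
 S_{-1}=\varnothing,\qquad S_0=\{1\},\qquad
 S_j=S_{j-1}\cup S_{j-1}g_j\quad(j\ge1).
\]
The \emph{growth} at time $j\ge0$ is $\delta_j=|S_j|-|S_{j-1}|$. Thus
$\delta_0=1$ and $\sum_j\delta_j=N$. For each step we store two lists,
\[
 E_j^0=S_j\setminus S_{j-1},\qquad E_j^1=S_j\setminus S_{j-1}g_j.
\]
Right multiplication is injective, so both have size $\delta_j$. By
definition,
\begin{equation}\label{eq:onestep}
 S_j=S_{j-1}g_j^{e}\ \sqcup\ E_j^{e}\qquad(e=0,1).
\end{equation}

For $0\le a\le i$, a \emph{word over $(a,i]$} is a choice of exponents
$e_{a+1},\ldots,e_i\in\{0,1\}$. Its value is
$g_{a+1}^{e_{a+1}}\cdots g_i^{e_i}$.

\begin{lemma}[Complement of a translate]\label{lem:complement}
Given a word over $(a,i]$ with value $u$, we have $S_au\subseteq S_i$.
The set $Z(u)=S_i\setminus S_au$ can be listed in
$\Oh(1+i-a+|S_i|-|S_a|)$ time.
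\end{lemma}
\begin{proof}
Apply \eqref{eq:onestep} with $e=e_j$ for $j=i,i-1,\ldots,a+1$. Right
multiplication preserves disjointness, so
\[
 S_i=S_au\ \sqcup\bigsqcup_{j=a+1}^{i}
 E_j^{e_j}\,g_{j+1}^{e_{j+1}}\cdots g_i^{e_i}.
\]
A backward pass computes each suffix product with at most one
multiplication. We multiply each stored list by its suffix product. These
lists have total size $\sum_{j=a+1}^i\delta_j=|S_i|-|S_a|$.
\end{proof}

\begin{lemma}[Update from a relation]\label{lem:update}
Let $g=g_{i+1}$. Suppose we have two words over $(a,i]$ whose values satisfy
$ug=v$. Then step $i+1$, including both of its lists, takes
$\Oh(1+i-a+|S_i|-|S_a|)$ time. Without a relation, the same bound holds with
$a=-1$.
\end{lemma}
\begin{proof}
Since $S_aug=S_av$, Lemma~\ref{lem:complement} gives
\[
 S_i=S_av\sqcup Z(v),\qquad S_ig=S_av\sqcup Z(u)g.
\]
Cancelling the common part yields
\begin{equation}\label{eq:differences}
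 E_{i+1}^0=S_ig\setminus S_i=Z(u)g\setminus S_i,\qquad
 E_{i+1}^1=S_i\setminus S_ig=Z(v)\setminus Z(u)g.
\end{equation}
Look up $zg$ for every $z\in Z(u)$. If it is present, mark it with the step
number. Otherwise append it to $E_{i+1}^0$ and record $z$ as its parent.
The unmarked elements of $Z(v)$ form $E_{i+1}^1$. Finally, insert
$E_{i+1}^0$ into the dictionary. Without a relation, use $S_i$ in place of
both $Z(u)$ and $Z(v)$.
\end{proof}

For example, take the steps $1,2,4,3,5$ in $(\mathbb Z,+)$. Then
$S_3=[0,7]$ and $S_5=[0,15]$. The next element $2$ satisfies $3+2=5$, a
relation over $(3,5]$. We obtain
\[
 Z(3)+2=\{2,3,4,13,14,15,16,17\},\qquad
 Z(5)=\{0,1,2,3,4,13,14,15\}.
\]
Hence $E_6^0=\{16,17\}$ and $E_6^1=\{0,1\}$. The common part $S_3+5$ is
never listed.

\section{Finding recent relations}\label{sec:relations}

After step $i$ we keep nested \emph{tables}
$P_0\supseteq P_1\supseteq\cdots\supseteq P_i=\{1\}$ with two invariants.
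\begin{enumerate}
\item[(I1)] Every element of $P_b$ is the value of a word over $(b,i]$.
\item[(I2)] The subgroup $\langle P_b\rangle$ contains $g_{b+1},\ldots,g_i$.
\end{enumerate}
A table need not contain the values of all such words. Since $1\in S_b$,
invariant (I1) implies
\begin{equation}\label{eq:inside}
 P_b\subseteq S_bP_b\subseteq S_i.
\end{equation}

Let $g=g_{i+1}$. The algorithm always skips the identity, so $g\ne1$. Define
\[
 a=a_{i+1}=\max\{b\le i:P_bg\cap P_b\ne\varnothing\},
\]
with $a=-1$ if there is no such $b$. Note that $a<i$. If $a\ge0$, there are
$u,v\in P_a$ with $ug=v$. The new tables are
\begin{equation}\label{eq:tables}
 P_b'=\begin{cases}
 P_b\cup P_{a+1}g,&0\le b\le a,\\
 P_b\sqcup P_bg,&a<b\le i,\\
 \{1\},&b=i+1.
 \end{cases}
\end{equation}
They are nested and satisfy (I1). For (I2), if $a<b\le i$ then
$g\in P_b'$. If $b\le a$, then $g=u^{-1}v\in\langle P_b\rangle$.

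We say that step $j$ \emph{doubles} $P_b$ if $a_j<b<j$. Tables never shrink,
so \eqref{eq:inside} shows that each is doubled at most $\log N$ times.

\begin{lemma}[Maintaining the tables]\label{lem:tables}
Put $a^+=\max\{a,0\}$. We can find $a$, find words for $u$ and $v$ when
$a\ge0$, and perform \eqref{eq:tables} in $\Oh(|P_{a^+}|+i-a)$ time.
The representation uses $\Oh(1)$ machine words per reached element and per
step.
\end{lemma}
\begin{proof}
Give each $p\in P_0$ the label $\lambda(p)=\max\{b:p\in P_b\}$. Keep $P_0$
in a doubly linked list with nonincreasing labels, so that every table is a
prefix. By \eqref{eq:inside}, labels and links can be stored in the
dictionary entries.

To find $a$, start with $\mathit{best}=-1$ and scan the list. At an element
$p$ with $pg\in P_0$, replace $\mathit{best}$ by
$\min\{\lambda(p),\lambda(pg)\}$ if this is larger, and remember the pair.
Stop at the end of the list or when the next label is at most
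$\mathit{best}$. Unscanned elements cannot improve the value, so it ends at
$a$. If $a\ge0$, the element that attains this value has label at least $a$.
So do all elements scanned before it and, by the stopping rule, all elements
scanned after it. The scan therefore stays within $P_{a^+}$.

To update the tables, copy the prefix $P_{a+1}$. For every $p$ in this copy,
place $pg$ directly after $p$ with label $\lambda(p)$, removing it from any
old position. The elements $pg$ are distinct and lie outside $P_{a+1}$, so
these moves do not interfere. Then set $\lambda(1)=i+1$. The list now
represents \eqref{eq:tables}.

It remains to store the words. Keep every $a_j$ and a counter $d_b$ of the
doublings of $P_b$. The word of an element with label $b$ uses only steps
that doubled $P_b$. We store it as a mask of $d_b\le\log N$ bits, one for
each such step in chronological order. The identity has mask zero. When we
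place $pg$, its mask becomes that of $p$ plus $2^{d_{\lambda(p)}}$.
After all moves, increment $d_b$ for $a<b\le i$ and set $d_{i+1}=0$.
The words of $u$ and $v$ are decoded before the moves. For an element with
label $b\ge a$, pass through $j=a+1,\ldots,i$ and read the next bit whenever
$a_j<b<j$. All other exponents are zero.
\end{proof}

Write $\beta_{i+1}=|S_i|-|S_{a_{i+1}}|$. This is the main term in the cost
of Lemma~\ref{lem:update}.

\begin{lemma}[Doubling pays for old relations]\label{lem:doubling}
Over all steps, $\sum_j\beta_j\le N\log N$.
\end{lemma}
\begin{proof}
We have $\beta_j=\sum_{a_j<b<j}\delta_b$. The indices $b$ in this sum are
exactly those whose tables are doubled by step $j$. Exchanging the order of
summation gives
\[
 \sum_j\beta_j
 =\sum_b\delta_b\cdot\#\{\text{steps that double }P_b\}
 \le N\log N.\qedhere
\]
\end{proof}

\section{Bounding tables by stabilizers}\label{sec:stabilizers}

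We must still pay for scanning the tables and for steps without growth.
Both costs are controlled by the following inequality. For completeness we
include a proof by Hamidoune's method of atoms~\cite{Hamidoune1984}.

\begin{theorem}[Olson~\cite{Olson1984}]\label{thm:olson}
Let $X$ and $B$ be finite nonempty subsets of a group, with $1\in B$, and
let $K=\langle B\rangle$. Then $XB=XK$ or $|XB|\ge|X|+|B|/2$.
\end{theorem}
\begin{proof}
Suppose $XB\ne XK$. Right multiplication by $B$ preserves each left coset of
$K$ and does not shrink the part of $X$ inside it. Restrict to a coset that
meets $X$ and is not filled by $XB$. After a left translation we may assume
$X\subseteq K$ and $XB\ne K$.

Let $C$ range over $\{B,B^{-1}\}$ if $K$ is finite, and let $C=B$ otherwise.
Call $Y\subseteq K$ \emph{admissible for $C$} if it is finite and nonempty
and $YC\ne K$. Choose $C$ and an admissible $Y$ that minimize
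$\kappa=|YC|-|Y|$, and subject to this minimize $|Y|$. It suffices to prove
$\kappa\ge|B|/2$.

We first show that $|K|\ge2|Y|+\kappa$. Only finite $K$ needs an argument.
The set $Y^*=K\setminus YC$ is nonempty, and $Y^*C^{-1}$ misses $Y$. Hence
$Y^*$ is admissible for $C^{-1}$, with
$|Y^*C^{-1}|-|Y^*|\le|K|-|Y|-|Y^*|=\kappa$. Minimality gives
$|Y^*|\ge|Y|$, which is the claim.

Let $Y'\subseteq K$ be a left translate of $Y$ that meets $Y$. Then
\begin{equation}\label{eq:submodular}
 |(Y\cup Y')C|+|(Y\cap Y')C|\le|YC|+|Y'C|
 =|Y\cup Y'|+|Y\cap Y'|+2\kappa.
\end{equation}
The intersection is admissible, so
$|(Y\cup Y')C|\le|Y\cup Y'|+\kappa<|K|$. Thus the union is admissible too.
Now \eqref{eq:submodular} forces the intersection to attain $\kappa$, and
minimality of $|Y|$ gives $Y'=Y$.

Translate $Y$ so that it contains $1$. For $y\in Y$, the translate $yY$ meets
$Y$ and hence equals it. So $Y$ is a finite subgroup. It does not contain
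$C$, since otherwise $YC=Y=K$. Therefore $YC$ is a union of at least two
right cosets of $Y$, and $\kappa\ge|YC|/2\ge|B|/2$.
\end{proof}

For a finite set $S$ containing $1$, put
\[
 \Stab(S)=\{h\in G:Sh=S\},\qquad \sigma(S)=|\Stab(S)|.
\]
The stabilizer is a subgroup contained in $S$. It need not be normal, and
the algorithm does not try to compute all of it.

\begin{lemma}[Table size]\label{lem:size}
After step $i$, every table satisfies
$|P_b|\le\max\{2(|S_i|-|S_b|),\ \sigma(S_i)\}$.
\end{lemma}
\begin{proof}
Let $K=\langle P_b\rangle$. By \eqref{eq:inside} and (I2),
\[
 S_bP_b\subseteq S_i\subseteq S_bK.
\]
Apply Theorem~\ref{thm:olson} to $S_b$ and $P_b$. If $S_bP_b=S_bK$, then
$S_i=S_bK$, so $P_b\subseteq K\subseteq\Stab(S_i)$. Otherwise
$|S_i|\ge|S_b|+|P_b|/2$.
\end{proof}

\begin{lemma}[Growth pays for the stabilizer]\label{lem:stabilizer}
If $Sg\ne S$, then $|Sg\setminus S|\ge\sigma(S)$. Consequently, the sum of
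$\sigma(S)$ over the distinct sets among $S_0,S_1,\ldots$ is at most $2N$.
\end{lemma}
\begin{proof}
Put $L=\Stab(S)$ and $B=L\cup Lg$. Then $|B|=2|L|$ and $SB=S\cup Sg$.
By Theorem~\ref{thm:olson}, either $|SB|\ge|S|+|L|$ or
$SB=S\langle B\rangle$. In the second case, $SB$ and $S$ are both unions of
left cosets of $L$. Their difference is nonempty, so it contains a whole
coset.

Thus the stabilizer of each set except the last is no larger than the next
positive growth. The last stabilizer has size at most $N$.
\end{proof}

Call a step \emph{idle} if its growth is zero. Its element lies in the
current stabilizer. We keep the subgroup $H$ generated by the idle steps
since the set last grew, and skip every copy that lies in $H$. Since
$H\subseteq\Stab(S)\subseteq S$, we can mark its members in the dictionary.
Using the step number as the mark lets us reset $H$ in constant time.

\begin{algorithm}[H]
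\caption{Subset sum in an arbitrary group}\label{alg:main}
\begin{algorithmic}[1]
\Require records $(x_1,c_1),\ldots,(x_n,c_n)$
\State $S\gets\{1\}$, $P_0\gets\{1\}$, $H\gets\{1\}$
\For{each record $(x,c)$ in input order}
 \While{$c>0$ and $x\notin H$}
  \State Find $a$ and, if $a\ge0$, words with $ux=v$
         \Comment{Lemma~\ref{lem:tables}}
  \State $S\gets S\cup Sx$, storing both lists and the new parents
         \Comment{Lemma~\ref{lem:update}}
  \State Update the tables by \eqref{eq:tables}
  \If{$S$ grew}
   \State $H\gets\{1\}$
  \Else
   \State $H\gets\langle H,x\rangle$
  \EndIf
  \State $c\gets c-1$
 \EndWhile
\EndFor
\State \Return $S$ and its parent pointers
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Idle steps]\label{lem:idle}
At most $\log\sigma(S)$ idle steps occur while the reachable set equals $S$.
Maintaining $H$ takes $\Oh(N\log N)$ time in total. For $-1\le a\le i$,
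\begin{equation}\label{eq:window}
 i-a\le2(|S_i|-|S_a|)+\sigma(S_i).
\end{equation}
\end{lemma}
\begin{proof}
An idle step replaces $H$ by a strictly larger subgroup of $\Stab(S)$, so
$|H|$ at least doubles. This proves the first claim. It also shows that the
list of generators of $H$ has length at most $\log|H|$.

After an idle step, enumerate $H$ by searching from $1$ and multiplying by
these generators. No inverses are needed because $H$ is finite. The search
costs $\Oh(|H|\log|H|)$. For fixed $S$ these costs sum to
$\Oh(\sigma(S)\log N)$. Lemma~\ref{lem:stabilizer} gives the total.

At most $|S_i|-|S_a|$ indices in $(a,i]$ have positive growth. A run of idle
steps at a set $S\ne S_i$ has length at most $\sigma(S)$. It is followed,
within $(a,i]$, by a step of growth at least $\sigma(S)$. Such runs therefore
contribute at most $|S_i|-|S_a|$ further indices. The run at $S_i$
contributes at most $\sigma(S_i)$.
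\end{proof}

\section{Witnesses and total complexity}\label{sec:witness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every step performs Bellman's update exactly, by Lemma~\ref{lem:update}.
Every skipped copy stabilizes the current set. Hence
Algorithm~\ref{alg:main} holds the correct reachable set after each record.

By Lemmas~\ref{lem:update} and~\ref{lem:tables}, step $i+1$ costs
$\Oh(\beta_{i+1}+|P_{a^+}|+i-a)$, apart from maintaining $H$.
Lemma~\ref{lem:size} and \eqref{eq:window} reduce this to
\[
 \Oh\bigl(\beta_{i+1}+\sigma(S_i)\bigr).
\]
The first terms sum to at most $N\log N$ by Lemma~\ref{lem:doubling}.
At most $1+\log N$ steps start from any one set. By
Lemma~\ref{lem:stabilizer}, the second terms sum to at most $2N(1+\log N)$.
Each record adds one unsuccessful loop test. Together with
Lemma~\ref{lem:idle}, the total is $\Oh(n+N\log N)$.

There are $\Oh(N)$ steps by \eqref{eq:window}. The lists $E_j^0,E_j^1$ have
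total size at most $2N$. Tables, marks, parents, and scratch lists take
$\Oh(N)$ further words.

Each element other than $1$ stores its parent and the record whose copy
discovered it. It equals its parent times that copy, and its parent was
discovered at an earlier step. Following parents from a reachable target
therefore reaches $1$ after at most $N-1$ edges and uses each copy at most
once. Read from $1$, the path lists these copies in input order. Counting
the copies from each record gives the exponents in \eqref{eq:reachable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:concrete}]
For the first part, use an array of length $m$ as the dictionary and note
that $N\le m$. For the second, use a balanced search tree. Each dictionary
operation then costs $\Oh(\log(N+1))$ comparisons and word operations.
Loop tests perform no multiplications.
\end{proof}

\section{Several choices per step}\label{sec:products}

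\begin{proof}[Proof of Theorem~\ref{thm:products}]
Choose $y_r\in A_r$, and put $\pi_0=1$, $\pi_r=\pi_{r-1}y_r$, and
$A_r'=\pi_{r-1}A_r\pi_r^{-1}$. Then $1\in A_r'$ and
$A_1\cdots A_n=A_1'\cdots A_n'\pi_n$. We may therefore assume that every
input set contains $1$.

Skip an input set if it lies in $H$. Let $B_j$ be the $j$th processed set,
so that $S_j=S_{j-1}B_j$. Store $E_{j,g}=S_j\setminus S_{j-1}g$ for every
$g\in B_j$. Each of these lists has size $\delta_j$. A word now chooses one
element of each $B_j$ in its range. Lemma~\ref{lem:complement} holds with the
same proof. Invariant (I2) now says that $\langle P_b\rangle$ contains
$B_{b+1},\ldots,B_i$.

To process $B=B_{i+1}$, search the unchanged tables once for each
$g\in B\setminus\{1\}$. Let $a(g)$ be the resulting index, and put
$a=\min_g a(g)$. Use \eqref{eq:differences} to list $S_ig\setminus S_i$ and
$S_i\setminus S_ig$ for every such $g$, before making any insertion. Then
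insert $D=\bigcup_g(S_ig\setminus S_i)$. Each new list
\[
 E_{i+1,g}=(S_i\setminus S_ig)\cup(D\setminus S_ig)
\]
takes $\Oh(1+\delta_{i+1})$ time to form, using marks.

Replace $P_b$ by $P_b\cup P_{\max\{b,a+1\}}B$ for $0\le b\le i$. To do so,
copy the prefix $P_{a+1}$ with its labels and words, and read the copy in
order. For each $p$ and each $g\in B$, emit $pg$ unless it was already
emitted in this step. Give it the old label of $p$ and remove it from any old
position. The emitted sequence is the new prefix. Finally set
$\lambda(1)=i+1$. Words are now stored as immutable linked lists, so
appending a choice takes constant time.

Invariant (I1) is preserved. For (I2), the new table contains $B$ when
$b>a$. When $b\le a$, every $g\in B$ already lies in $P_b^{-1}P_b$. An
element with $a(g)=a$ shows that every $P_b$ with $a<b\le i$ at least
doubles. Thus Lemmas~\ref{lem:doubling} and~\ref{lem:size} still apply.

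A growing step has some $g$ with $S_ig\ne S_i$, so its growth is at least
$\sigma(S_i)$. After an idle step, add the elements of $B$ to $H$ one at a
time, ignoring those already present. Each addition at least doubles $H$,
so Lemma~\ref{lem:idle} also applies. Step $i+1$ costs
$\Oh(k(\beta_{i+1}+\sigma(S_i)+\delta_{i+1}))$ apart from maintaining $H$.
These costs sum to $\Oh(kN\log N)$. Normalizing the input and testing it
against $H$ takes $\Oh(\sum_r|A_r|)$ time.
\end{proof}

\section{Limits of the result}\label{sec:limits}

Bellman's recurrence needs only associativity. Theorem~\ref{thm:main} fails
at that level of generality, even if we add commutativity.

\begin{proposition}\label{prop:monoid}
For black-box commutative monoids, deciding one target requires $\Omega(nN)$
multiplications on some instances with $N=\Theta(n^2)$. This holds for
randomized algorithms with error probability at most $1/3$.
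\end{proposition}
\begin{proof}
Let $T$ be empty or a three-element subset of $\{1,\ldots,n\}$. The elements
of $M_T$ are the subsets of size at most two and two symbols $z,0$. The
empty set is the identity. Two distinct singletons multiply to their union.
A singleton and a pair multiply to $z$ if their union is $T$. All other
products of two nonidentity elements are $0$. A product of three nonidentity
elements is $z$ exactly when they are three distinct singletons with union
$T$, and is $0$ otherwise. This does not depend on the bracketing, so $M_T$
is a commutative monoid.

Take one copy of each singleton as input. Then $N=\Theta(n^2)$, and $z$ is
reachable exactly when $T\ne\varnothing$. One multiplication distinguishes
$M_\varnothing$ from at most one other $M_T$. For a uniformly random triple
$T$, an algorithm with $q$ multiplications therefore behaves differently on
the two monoids with probability at most $q/\binom n3$. Hence
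$q\ge\binom n3/3$.
\end{proof}

For $\mathbb Z_m$ with $N=\Theta(m)$, the algorithm of Le and Le remains
faster by a logarithmic factor. We do not know whether $\Oh(n+N)$ time is
possible in every group. Our result also leaves open whether integer subset
sum with largest item $\Delta$ can be solved in
$\widetilde{\Oh}(n+\Delta)$ time, for which $\Oh(n+\Delta^{1+o(1)})$ is
known~\cite{JinMao2026,ChenMaoZhang2026}. There $N$ can be as large as
$\Theta(n\Delta)$, so listing the reachable set is too slow.

\begin{thebibliography}{99}

\bibitem{AxiotisEtAl2021}
K.~Axiotis, A.~Backurs, K.~Bringmann, C.~Jin, V.~Nakos, C.~Tzamos, and H.~Wu.
Fast and simple modular subset sum. In \emph{SOSA}, 2021.

\bibitem{AxiotisEtAl2019}
K.~Axiotis, A.~Backurs, C.~Jin, C.~Tzamos, and H.~Wu.
Fast modular subset sum using linear sketching. In \emph{SODA}, 2019.

\bibitem{BabaiSzemeredi1984}
L.~Babai and E.~Szemer\'edi.
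On the complexity of matrix group problems~I. In \emph{FOCS}, 1984.

\bibitem{Bellman1957}
R.~Bellman. \emph{Dynamic Programming}. Princeton University Press, 1957.

\bibitem{BringmannNakos2021}
K.~Bringmann and V.~Nakos.
Fast $n$-fold Boolean convolution via additive combinatorics.
In \emph{ICALP}, 2021.

\bibitem{CardinalIacono2021}
J.~Cardinal and J.~Iacono.
Modular subset sum, dynamic strings, and zero-sum sets. In \emph{SOSA}, 2021.

\bibitem{ChenMaoZhang2026}
L.~Chen, Y.~Mao, and G.~Zhang.
Subset sum and integer programming feasibility test in near-optimal time.
arXiv:2610.12953, 2026.

\bibitem{Fischer2025}
N.~Fischer. Sumsets, 3SUM, subset sum: Now for real! In \emph{SODA}, 2025.

\bibitem{Hamidoune1984}
Y.~O. Hamidoune. On the connectivity of Cayley digraphs.
\emph{European Journal of Combinatorics}, 5:309--312, 1984.

\bibitem{JinMao2026}
C.~Jin and X.~Mao. Subset sum in almost-linear time. arXiv:2610.20742, 2026.

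\bibitem{KoiliarisXu2019}
K.~Koiliaris and C.~Xu.
Faster pseudopolynomial time algorithms for subset sum.
\emph{ACM Transactions on Algorithms}, 15(3):40:1--40:20, 2019.

\bibitem{LeLe2026}
P.~D. Le and K.~Le. Deterministic linear-time modular subset sum.
arXiv:2609.30992, 2026.

\bibitem{Lohrey2026}
M.~Lohrey.
Parameterized subset sum for integers and solvable permutation groups.
arXiv:2611.27244, 2026.

\bibitem{MyasnikovEtAl2015}
A.~Myasnikov, A.~Nikolaev, and A.~Ushakov. Knapsack problems in groups.
\emph{Mathematics of Computation}, 84:987--1016, 2015.

\bibitem{Olson1984}
J.~E. Olson. On the sum of two sets in a group.
\emph{Journal of Number Theory}, 18:110--120, 1984.

\bibitem{Potepa2021}
K.~Pot\k{e}pa. Faster deterministic modular subset sum. In \emph{ESA}, 2021.

\bibitem{Wlodarczyk2024}
M.~W\l{}odarczyk. Does subset sum admit short proofs? In \emph{ISAAC}, 2024.

\end{thebibliography}

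\end{document}
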